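# Exact bounds and field dependence of light diffusion in nematic liquid crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the diffusion constants $D_\parallel$ and $D_\perp$ of multiply scattered light in a nematic without truncating the angular expansion. Each is a Stieltjes integral in the squared magnetic field $H^2$, and is the limit of decreasing upper bounds with elementary coefficients. We prove that both constants grow strictly with the field, contrary to a published simulation, and that the growth sets in as $H^2\ln(1/H)$. We also show that every finite truncation fails when the bend constant tends to zero. Explicit bounds are given for 5CB.

---

Light that has been scattered many times spreads diffusively. In an isotropic medium the velocity is an eigenfunction of the collision operator, so one angular average of the cross section fixes the diffusion constant. This remains true for long-range correlations with an infinite total cross section, where the diffusion limit has been proved by Gomez, Pinaud, and Ryzhik [1]. Closed formulas also exist when the scattering rate depends on direction but the phase function is isotropic [2]. In a general anisotropic medium, however, all spherical harmonics are coupled.

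The standard example is an aligned nematic, which scatters light from thermal fluctuations of its director. Its diffusion theory is due to Stark and Lubensky [3,4] and to van Tiggelen, Maynard, and Heiderich [5]. It was tested in Ref. [6] and is reviewed in Ref. [7]. Stark and Lubensky expressed the diffusion tensor through the inverse of an infinite matrix, which they truncated. Adding the harmonics $l=3$ to $l=1$ changed their values by less than 2%. To our knowledge, no bound on the remaining error is known. Even the qualitative field dependence is disputed: the truncated constants increase with $H$, whereas the Monte Carlo study of Aksenova, Kokorin, and Romanov [8] found them to be nonmonotonic.

In this paper we prove the following for arbitrary positive Frank constants $K_1,K_2,K_3$ and any $\Delta\varepsilon\neq0$. Here $\mathcal D$ is either diffusion constant in reduced units, and $h\propto H^2$.

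(i) The diffusion pole is isolated for all $H\ge0$, with a remainder that is uniform as $H\to0$.

(ii) There is a positive measure $\sigma$ on a bounded interval $[0,Q]$ such that
$$
\mathcal D(h)=\mathcal D_\infty h+\mathcal D_1-\int_0^Q\frac{d\sigma(\lambda)}{\lambda+h},\qquad h\ge0 .\tag{1}
$$
The coefficients $\mathcal D_\infty,\mathcal D_1$ and all moments of $\sigma$ are elementary integrals. The Padé approximants of Eq. (1) converge to $\mathcal D$ from above, and the truncations of Ref. [3] converge from below.

(iii) $\mathcal D$ is strictly increasing in $H$. It is nondecreasing in each Frank constant and jointly concave in $(K_1,K_2,K_3,H^2)$.

(iv) As $h\to0$,
$$
\mathcal D(h)=\mathcal D(0)+[\mathcal A+o(1)]\,h\ln(1/h),\qquad 0<\mathcal A<\infty .\tag{2}
$$

(v) At $H=0$, $D_\parallel$ stays bounded away from zero as $K_3\to0$, while every fixed truncation tends to zero.

These are statements about the transport equation that follows from the ladder approximation of Refs. [3–5]. We do not rederive that equation from Maxwell's equations. We use Kohler's variational principle [9], its dual, Thomson's principle [10], and the spectral method developed for composites [11]. What makes them effective here is that the *inverse* director correlation matrix is a polynomial in the scattering vector and is linear in $K_i$ and $H^2$.

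We first fix the notation. Let $\mathbf n_0$ be the mean director, $a=\varepsilon_\parallel/\varepsilon_\perp\ne1$, $c_\perp=c/\sqrt{\varepsilon_\perp}$, and $k_0=\omega/c_\perp$. A light mode is $x=(\alpha,u,\varphi)$, where $\alpha=e$ (extraordinary) or $o$ (ordinary), and $u=\cos\vartheta'$ is the modified polar coordinate of Ref. [3]. The modes thus fill two unit spheres. Put $s=\sqrt{1-u^2}$, $a_e=a$, and $a_o=1$, and let $\hat{\boldsymbol\rho},\hat{\boldsymbol\varphi}$ be the cylindrical unit vectors. The wave vector in units of $k_0$, the group velocity in units of $c_\perp$, and the density of states are
$$
\mathbf k=\sqrt{a_\alpha}\,s\hat{\boldsymbol\rho}+u\mathbf n_0,\qquad
\mathbf v=\frac{s\hat{\boldsymbol\rho}}{\sqrt{a_\alpha}}+u\mathbf n_0,\qquad
dm=a_\alpha\frac{du\,d\varphi}{4\pi}.
$$
The polarization vectors, multiplied by $\sqrt{\varepsilon_\perp}$, are $u\hat{\boldsymbol\rho}-s\mathbf n_0/\sqrt a$ and $\hat{\boldsymbol\varphi}$. The amplitude for scattering from $x$ to $x'$ is therefore $-(a-1)\,\mathbf w\cdot\delta\mathbf n$. Here $\mathbf w(x,x')=\mathbf w(x',x)$ and
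$$
\mathbf w_{ee}=\frac{su'\hat{\boldsymbol\rho}'+s'u\hat{\boldsymbol\rho}}{\sqrt a},\qquad
\mathbf w_{eo}=\frac{s\hat{\boldsymbol\varphi}'}{\sqrt a},\qquad
\mathbf w_{oo}=0 .\tag{3}
$$

Choose a reference elastic constant $K_0$ and set $\kappa_j=K_j/K_0$ and $h=\Delta\chi H^2/(K_0k_0^2)$, with $\Delta\chi>0$. For $\mathbf q=\mathbf k-\mathbf k'$, the director correlation matrix is proportional to $(M+h)^{-1}$, where
$$
M(\mathbf q)=\kappa_1\,\mathbf q_\perp\otimes\mathbf q_\perp+\kappa_2\,(q_\perp^2-\mathbf q_\perp\otimes\mathbf q_\perp)+\kappa_3q_\parallel^2\tag{4}
$$
acts in the plane perpendicular to $\mathbf n_0$. Its eigenvalues lie between $q^2\min\kappa_j$ and $q^2\max\kappa_j$. In particular they are at most $Q=4\max(1,a)\max\kappa_j$.

We measure the propagation time $\tau$ in units of $1/\Gamma$ and distances in units of $c_\perp/\Gamma$, where $\Gamma=c_\perp k_0^2(a-1)^2k_BT/(4\pi K_0)$. After a spatial Fourier transform, the transport equation (Eq. (10) of Ref. [12]) for the field correlation $W$ at lag time $t$ reads
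$$
(\partial_\tau+i\mathbf K\cdot\mathbf v+L_h+V_t)W=\text{source},\tag{5}
$$
$$
L_hf=\int S_h\,(f-f')\,dm',\qquad S_h=\mathbf w\cdot(M+h)^{-1}\mathbf w .
$$
Primes denote evaluation at $x'$. If $\ell_j$ and $\mathbf b_j$ are the eigenvalues and unit eigenvectors of $M+h$, the integral operator $V_t$ has the kernel $\sum_j(\mathbf w\cdot\mathbf b_j)^2(1-e^{-\ell_jt/\eta_j})/\ell_j$. The rescaled viscosities $\eta_j(\mathbf q)$ are even in $\mathbf q$ and are at least $\eta_{\min}>0$.

Scalar products refer to $dm$. The quadratic form of $L_h$ is
$$
E_h(f)=\tfrac12\iint S_h\,(f-f')^2\,dm\,dm' .
$$
At $h=0$ the $e$–$e$ scattering rate is infinite, and we define $L_0$ through $E_0$. This form is closed by Fatou's lemma, and it is finite on smooth functions by Eq. (17) below.

To locate the diffusion pole, we compare $L_h$ with the operator $L_\infty$ whose kernel is $|\mathbf w|^2$. By Eq. (3), its total rate $\nu=\int|\mathbf w|^2dm'$ is
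$$
\nu_e=\tfrac23u^2+\left(\tfrac13+\tfrac1a\right)s^2,\qquad \nu_o=\tfrac23 .\tag{6}
$$
Thus $L_\infty$ is multiplication by $\nu\ge1/3$ minus an operator of finite rank, and its spectrum below $1/3$ is discrete. Its quadratic form vanishes only on constants, since $\mathbf w_{eo}\ne0$ almost everywhere. Hence it has a gap $\gamma_\infty>0$. Because $S_h\ge|\mathbf w|^2/(Q+h)$, the operator $L_h$ has a gap of at least $\gamma=\gamma_\infty/(Q+h)$, also at $h=0$.

The kernel of $V_t$ lies between $0$ and $t|\mathbf w|^2/\eta_{\min}$. So $B=i\mathbf K\cdot\mathbf v+V_t$ has norm $O(|\mathbf K|+t)$, independently of $h$. For $\|B\|\le\gamma/4$, analytic perturbation theory [13] gives one simple eigenvalue of $L_h+B$ near zero, and the rest of the spectrum has real part at least $3\gamma/4$. The $n$th term in the expansion of this eigenvalue is at most $\gamma(2\|B\|/\gamma)^n$.

The inversion $(u,\varphi)\to(-u,\varphi+\pi)$ reverses $\mathbf v$ and commutes with $L_h$ and $V_t$. Odd powers of $\mathbf K$ therefore drop out, and the eigenvalue is
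$$
\mu(t)+\frac{\mathcal D_\parallel K_\parallel^2+\mathcal D_\perp K_\perp^2}{1+a}+O(t^2+|\mathbf K|^4),\tag{7}
$$
$$
\mu(t)=\frac{(1,V_t1)}{1+a},\qquad \mathcal D=(v,L_h^{-1}v).
$$
Here $v$ is the component of $\mathbf v$ along $\mathbf n_0$ or along $\varphi=0$. The remainder is uniform on bounded intervals of $h\ge0$, which proves (i). The physical diffusion constants are $D=c_\perp^2\mathcal D/[(1+a)\Gamma]$.

We now bound $\mathcal D$ from both sides. Completing a square gives
$$
\mathcal D(h)=\max_f\,[\,2(v,f)-E_h(f)\,].\tag{8}
$$
The maximizer $f_h=L_h^{-1}v$ is odd under inversion. By axial symmetry it has the form $F_\alpha(u)$ for $\mathcal D_\parallel$ and $F_\alpha(u)\cos\varphi$ for $\mathcal D_\perp$. Restricting $f$ to harmonics with $l\le l_{\max}$ gives the truncated matrix formula of Ref. [3]. The values obtained there are therefore lower bounds.

Equation (8) also shows that $\mathcal D$ is continuous at $h=0$. We have $E_h\uparrow E_0$ as $h\downarrow0$, so $\mathcal D(h)$ decreases to a limit that is at least $\mathcal D(0)$. By the gap, $f_h$ has a weak limit point $f$. Weak lower semicontinuity of $E_{h'}$ gives $\lim\mathcal D(h)\le2(v,f)-E_{h'}(f)$ for every $h'>0$. Letting $h'\to0$ shows that the limit is $\mathcal D(0)$ and that $f=f_0$.

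For upper bounds we introduce flows, which are planar vector fields $\mathbf J(x,x')=-\mathbf J(x',x)$ with norm $\|\mathbf J\|^2=\frac12\iint|\mathbf J|^2dm\,dm'$. Define
$$
Gf=\mathbf w\,(f-f'),\qquad G^*\mathbf J=\int\mathbf w\cdot\mathbf J\,dm' .
$$
Then $L_h=G^*(M+h)^{-1}G$ and $L_\infty=G^*G$. For $h>0$, the flow $\mathbf J_h=(M+h)^{-1}Gf_h$ obeys $G^*\mathbf J_h=v$. Moreover, $(M+h)\mathbf J_h$ is orthogonal to every flow annihilated by $G^*$. Therefore
$$
\mathcal D(h)=\min\{(\mathbf J,(M+h)\mathbf J):\ G^*\mathbf J=v\}.\tag{9}
$$
The constraint contains neither the field nor the Frank constants. Thus $\mathcal D$ is a minimum of linear functions of $(\kappa_1,\kappa_2,\kappa_3,h)$ with nonnegative coefficients. It is therefore concave and nondecreasing in these variables, and this extends to $h=0$ by continuity.

The constraint can be solved explicitly. The kernel $|\mathbf w|^2$ is unchanged when $x'$ alone is inverted, so $L_\infty$ acts on odd functions as multiplication by $\nu$. A particular solution is therefore
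$$
\mathbf J_\infty=Gg,\qquad g=v/\nu .
$$
The general solution is $\mathbf J_\infty+\mathbf Z$, with $\mathbf Z$ in the range of the orthogonal projector $\Pi=1-GL_\infty^{-1}G^*$. Since $\mathbf Z\perp\mathbf J_\infty$, the functional in Eq. (9) equals
$$
\mathcal D_\infty h+\mathcal D_1+2(\mathbf Z,\mathbf Y)+(\mathbf Z,(\Pi M\Pi+h)\mathbf Z),\tag{10}
$$
where
$$
\mathcal D_\infty=\int\frac{v^2}{\nu}\,dm,\qquad
\mathcal D_1=(\mathbf J_\infty,M\mathbf J_\infty),\qquad
\mathbf Y=\Pi M\mathbf J_\infty .
$$
Minimizing over $\mathbf Z$ gives Eq. (1), with $\sigma$ the spectral measure of $\Pi M\Pi$ in the vector $\mathbf Y$. The case $h=0$ follows by monotone convergence.

Two consequences of Eq. (1) are
$$
\frac{d\mathcal D}{dh}\ge\mathcal D_\infty>0,\qquad
\mathcal D(0)+\mathcal D_\infty h\le\mathcal D(h)\le\mathcal D_1+\mathcal D_\infty h .\tag{11}
$$
This completes the proof of (iii). The nonmonotonic field dependence reported in Ref. [8] cannot be a property of Eq. (5). We have not traced its origin in the simulation.

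The moments $\sigma_n=(\mathbf Y,(\Pi M)^n\mathbf Y)$ require no operator inversion. Under inversion of both arguments, $\mathbf J_\infty$ has the parity opposite to that of $\mathbf w$ in each scattering channel. Both $M$ and $\Pi$ preserve this property. So $G^*$ always produces an odd function, on which $L_\infty^{-1}=1/\nu$. Since $M$ is a polynomial, each $\sigma_n$ is built from integrals of trigonometric polynomials divided by powers of $\nu$. All of these are elementary.

Minimizing expression (10) over $\mathbf Z=-p(\Pi M\Pi)\mathbf Y$, with $p$ a polynomial of degree less than $n$, gives the Padé approximants
$$
\mathcal D^{(n)}=\mathcal D_\infty h+\mathcal D_1-\sum_{i,j=0}^{n-1}\sigma_i\,(C^{-1})_{ij}\,\sigma_j,\qquad
C_{ij}=\sigma_{i+j+1}+h\sigma_{i+j}.\tag{12}
$$
The matrix $C$ is invertible because, by Eq. (2), $\sigma$ has infinite support. The approximants decrease with $n$. With $P=1-(\lambda+h)p$, their error is
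$$
\mathcal D^{(n)}-\mathcal D=\min_{\deg P\le n,\ P(-h)=1}\int\frac{P(\lambda)^2}{\lambda+h}\,d\sigma(\lambda)\ge0 .\tag{13}
$$

For $h>0$, take $P=T_n(1-2\lambda/Q)/T_n(1+2h/Q)$, where $T_n$ is the Chebyshev polynomial. Since $\int d\sigma/\lambda\le\mathcal D_1$, we obtain the explicit enclosure
$$
\mathcal D^{(n)}-\frac{\mathcal D_1}{T_n(1+2h/Q)^2}\le\mathcal D\le\mathcal D^{(n)} .\tag{14}
$$

For $h=0$, take $P=\sin[(2n+1)\theta]/[(2n+1)\sin\theta]$ with $\lambda=Q\sin^2\theta$. With $\delta=Q/(2n+1)^2$, we have $P^2\le\min(1,\delta/\lambda)\le2\delta/(\lambda+\delta)$. Equations (1) and (2) then give
$$
0\le\mathcal D^{(n)}(0)-\mathcal D(0)\le2[\mathcal D(\delta)-\mathcal D(0)]=O(n^{-2}\ln n).\tag{15}
$$

We turn to weak fields and prove Eq. (2). Care is needed because the two wave-vector surfaces touch on the optical axis, where the polarization vectors are discontinuous. Let $y=\operatorname{artanh}u$, so that $du=s^2dy$, and let $d$ be the distance on the cylinder $(y,\varphi)$. The symbol $\lesssim$ hides constants that depend only on $a$ and the $\kappa_j$.

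Put $\Sigma=(s+s')^2/q^2$, except that $\Sigma=0$ for $o$–$o$ pairs. Then $S_h\lesssim\Sigma$. We claim that
$$
\Sigma_{ee}\lesssim1+d^{-2},\qquad \Sigma_{eo}\lesssim1/q .\tag{16}
$$
For $e$–$e$ pairs, $q^2$ is comparable to $ss'[\cosh(y-y')-\cos(\varphi-\varphi')]$, while $(s+s')^2\le2ss'[1+\cosh(y-y')]$. This gives the first bound. For $e$–$o$ pairs, $k^2-1=(a-1)s^2$ and $k'=1$ imply $s^2\lesssim q$. Together with $s'\le\sqrt a\,s+q$, this gives the second.

On the $e$ sphere we also have $q\lesssim d$. If $f$ and its Lipschitz constant with respect to $d$ are $\lesssim1$, it follows that
$$
\Sigma\,|f-f'|\lesssim1/q,\qquad \Sigma_{ee}\,(f-f')^2\lesssim1 .\tag{17}
$$
The modes $x'$ with $q<\epsilon$ have measure $\lesssim\epsilon^2$, so $1/q$ is integrable, uniformly in $x$.

We next show that $f_h$ is such a function, uniformly for $0<h\le1$. We use Doeblin's overlap argument. For any bounded continuous $\psi$,
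$$
\sup\psi-\inf\psi\lesssim\|L_h\psi\|_\infty .\tag{18}
$$
To see this, evaluate $L_h\psi$ at points $x$ and $\tilde x$ that approach the supremum and the infimum, and subtract. In the limit, the difference is at least
$$
\frac{\sup\psi-\inf\psi}{Q+1}\ \inf_{x,\tilde x}\int\min\{|\mathbf w(x,x')|^2,|\mathbf w(\tilde x,x')|^2\}\,dm' .
$$
For each $x$, Eq. (3) shows that $\mathbf w(x,x')\ne0$ for almost every $x'$ on the $e$ sphere. The integral is thus positive. It is also continuous on the compact range of the polar and azimuthal angles, so its infimum is positive.

For $h>0$, the relation $f_h=(v+\int S_hf_h'\,dm')/\int S_h\,dm'$ shows that $f_h$ and $\partial_yf_h$ are bounded and continuous. Since $f_h$ is odd, Eq. (18) gives $\|f_h\|_\infty\lesssim1$. Its angular form then gives $\|\partial_\varphi f_h\|_\infty\lesssim1$.

Now apply the simultaneous shift $X=\partial_y+\partial_{y'}$ to $L_hf_h=v$. From $\partial_yu=s^2$ and $\partial_ys=-us$ we find
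$$
X\mathbf q_\perp=-u\mathbf q_\perp-q_\parallel\mathbf k'_\perp,\qquad
Xq_\parallel=-(u+u')q_\parallel,\qquad |X\mathbf w|\lesssim s+s' .
$$
Hence $|X(S_hs'^2)|\lesssim\Sigma s'^2$. Split the $e$–$e$ integral at $d=\epsilon<1$ and use Eq. (16). This yields
$$
|L_h\partial_yf_h|\lesssim1+\int\Sigma\,|f_h-f_h'|\,dm'\lesssim\epsilon^{-2}+\epsilon\,\|\partial_yf_h\|_\infty .
$$
The derivative of a bounded function on the real line comes arbitrarily close to zero. Equation (18) therefore bounds $\|\partial_yf_h\|_\infty$ by the right-hand side, and a small fixed $\epsilon$ gives $\|\partial_yf_h\|_\infty\lesssim1$.

It follows that $f_h\to f_0$ locally uniformly and that $f_0$ obeys Eq. (17). By dominated convergence,
$$
\int S_0\,(f_0-f_0')\,dm'=v\tag{19}
$$
holds pointwise away from the poles.

At a pole, the two polarizations have the same limit of $f_0$. Let $x$ approach the pole along a meridian. The region $q<\epsilon$ contributes $O(\epsilon)$ to Eq. (19). Elsewhere the kernel tends to zero on the $o$ sphere and to the bounded function
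$$
S^*=s'^2\,\mathbf b\cdot M^{-1}\mathbf b/a
$$
on the $e$ sphere. Here $\mathbf b=\hat{\boldsymbol\rho}$ if $x$ is extraordinary, and $\mathbf b=\hat{\boldsymbol\varphi}$ if it is ordinary. Thus $f_0(x)$ tends to $(v+\int S^*f_0'\,dm')/\int S^*dm'$. In the parallel case this does not depend on $\mathbf b$. In the perpendicular case it vanishes, because $S^*$ is invariant under $\varphi'\to\varphi'+\pi$.

We can now extract the singularity. Expanding Eq. (8) about $f_0$ gives the identity
$$
\mathcal D(h)-\mathcal D(0)=(E_0-E_h)(f_0)+(r,L_h^{-1}r),\qquad r=v-L_hf_0 .\tag{20}
$$
We have
$$
0\le S_0-S_h=h\,\mathbf w\cdot M^{-1}(M+h)^{-1}\mathbf w\lesssim\frac{h\Sigma}{q^2+h}.
$$
Equations (17) and (19) then imply $|r|\lesssim\int h\,dm'/[q(q^2+h)]\lesssim\sqrt h$. By the gap, the last term of Eq. (20) is $O(h)$.

In the first term, pairs with $q>\epsilon$ contribute $O(h)$ at fixed $\epsilon$. An $e$–$o$ pair with $q\le\epsilon$ lies near a pole, where $f_0-f_0'$ is small. Using $|\mathbf w_{eo}|^2=s^2/a$ and $s^2\lesssim q$, these pairs contribute at most
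$$
\sup_{q\le\epsilon}(f_0-f_0')^2\int s^2\ln(1+h/s^4)\,dm
$$
up to a constant. The integral is $O(h\ln(1/h))$, and the supremum vanishes with $\epsilon$. The $e$–$o$ contribution is therefore $o(h\ln(1/h))$.

For $e$–$e$ pairs, fix a point $x$ at which $f_0$ is differentiable, as it is almost everywhere. Let $\boldsymbol\xi$ be the tangent displacement from $x$ to $x'$ on the unit sphere. To leading order,
$$
\mathbf q=-A\boldsymbol\xi,\qquad
\mathbf w=2su\hat{\boldsymbol\rho}/\sqrt a,\qquad
f_0-f_0'=-\boldsymbol\xi\cdot\nabla f_0,
$$
where $A=\operatorname{diag}(\sqrt a,\sqrt a,1)$. For each eigenvalue $\ell$ of $M(A\hat{\boldsymbol\xi})$, the radial integral is
$$
\int_0^\epsilon\frac{h\,\xi\,d\xi}{\ell(\ell\xi^2+h)}=\frac{h\ln(1/h)}{2\ell^2}+O(h).
$$
By Eq. (17), the integral over $x'$ is $\lesssim h\ln(1/h)$ uniformly in $x$. Dominated convergence then proves Eq. (2), with
$$
\mathcal A=\frac12\int_e dm\;s^2u^2\;\overline{\,|M(A\hat{\boldsymbol\xi})^{-1}\hat{\boldsymbol\rho}|^2\,(\hat{\boldsymbol\xi}\cdot\nabla f_0)^2\,}.\tag{21}
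$$
The bar denotes the average over tangent directions $\hat{\boldsymbol\xi}$.

The coefficient $\mathcal A$ is finite because $s\nabla f_0$ is bounded. If it were zero, $f_0$ would be constant on the $e$ sphere, and hence zero there by parity. The left side of Eq. (19) on that sphere would then be $O(s^2\ln(1/s))$ near a pole. Neither $v=u$ nor $v=s\cos\varphi/\sqrt a$ is that small, so $\mathcal A>0$. This proves (iv).

The same estimates show that the truncations converge. For $h>0$ the form $E_h$ is bounded, so completeness of the harmonics suffices. For $h=0$, cut $f_0$ off near the poles with functions that are uniformly Lipschitz in $y$, smooth the result, and expand it in harmonics. Each step converges in $E_0$ by Eq. (17) and dominated convergence. This completes (ii).

The convergence of the truncations is not uniform in the material parameters. Let $h=0$ and $\kappa_3\downarrow0$, with $\kappa_1,\kappa_2$ fixed. The trial functions relevant to $\mathcal D_\parallel$ are pairs of odd polynomials $F_e(u),F_o(u')$ of degree at most $l_{\max}$. Their form $E_0$ increases to a limit that is at least a constant times
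$$
\iint_{eo}\frac{s^2\,[F_e(u)-F_o(u')]^2}{q_\perp^2}\,dm\,dm' .
$$
This diverges logarithmically at $\mathbf q_\perp=0$ unless $F_e(u)=F_o(u')$ whenever $s'=\sqrt a\,s$. That condition applies to both signs of $u'$. It forces both polynomials to vanish on an interval, and hence identically. By monotonicity and compactness, $E_0\to\infty$ uniformly on the unit sphere of the trial space. The truncated $\mathcal D_\parallel$ therefore tends to zero.

The exact constant does not. For $a>1$, take $f=0$ on the $o$ sphere. On the $e$ sphere, take a smooth odd $f(u)$ with $(v,f)>0$ and compact support in $0<|u|<\sqrt{1-1/a}$. These modes have $k_\perp>1$, so $q_\perp$ is bounded below in their $e$–$o$ scattering.

In their $e$–$e$ scattering, a small $q_\perp$ places $x'$ within $O(q_\perp)$ of $x$ or of its mirror image $u'=-u$. In the first case $f-f'=O(q_\perp)$, and in the second $\mathbf w=O(q_\perp)$ by Eq. (3). Thus $E_0(f)$ stays bounded as $\kappa_3\to0$, and $\mathcal D_\parallel\ge(v,f)^2/E_0(f)$ stays away from zero. For $a<1$, use instead a function on the $o$ sphere supported in $0<|u|<\sqrt{1-a}$. This proves (v).

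We now evaluate the bound (11) in closed form. Write $\langle\cdots\rangle=\int_0^1\cdots\,du$ and
$$
N_1=\langle u^2s^2/\nu_e\rangle,\qquad N_2=\langle u^4/\nu_e\rangle,\qquad N_3=\langle s^4/\nu_e\rangle .
$$
Since $\nu_e\propto1-\beta u^2$ with $\beta=(3-a)/(3+a)$, all brackets below reduce to rational functions of $a$ and $\operatorname{artanh}\sqrt\beta/\sqrt\beta$. The slopes are
$$
\mathcal D_{\infty\parallel}=\tfrac12+a\langle u^2/\nu_e\rangle,\qquad
\mathcal D_{\infty\perp}=\tfrac12+\tfrac12\langle s^2/\nu_e\rangle .\tag{22}
$$

With $\Delta=\varphi-\varphi'$, Eqs. (3) and (4) give
$$
\begin{aligned}
(\mathbf w\cdot M\mathbf w)_{ee}={}&\kappa_1(u-u')^2[ss'-(1+uu')\cos\Delta]^2\\
&+\kappa_2(u+u')^2(1-uu')^2\sin^2\Delta+\kappa_3(u-u')^2|\mathbf w|^2,\\
(\mathbf w\cdot M\mathbf w)_{eo}={}&\kappa_1s^4\sin^2\Delta+\kappa_2s^2(s\cos\Delta-s'/\sqrt a)^2+\kappa_3s^2(u-u')^2/a .
\end{aligned}
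$$
The integrals $R=\int\mathbf w\cdot M\mathbf w\,dm'$ are
$$
\begin{aligned}
R_e={}&\tfrac{a\kappa_1}{30}(9+14u^2-15u^4)+\tfrac{a\kappa_2}{30}(5-2u^2+5u^4)+\tfrac{\kappa_3}{15}(3+4u^2+5u^4)\\
&+\tfrac12(\kappa_1+\kappa_2)s^4+\tfrac{s^2}{3a}[2\kappa_2+\kappa_3(1+3u^2)],\\
R_o={}&\tfrac1{15}[4a(\kappa_1+\kappa_2)+10\kappa_2s^2+2\kappa_3(1+5u^2)] .
\end{aligned}
$$
Inserting these in $\mathcal D_1=\int g^2R\,dm-\iint gg'\,\mathbf w\cdot M\mathbf w\,dm\,dm'$, we obtain
$$
\begin{aligned}
\mathcal D_{1\parallel}={}&a\Big\langle\frac{u^2R_e}{\nu_e^2}\Big\rangle+\frac{a(\kappa_1+\kappa_2)+\kappa_2+2\kappa_3}{5}
+a^2(3\kappa_1-\kappa_2)N_1^2+2\kappa_3N_1(1+2aN_2),\\
\mathcal D_{1\perp}={}&\frac12\Big\langle\frac{s^2R_e}{\nu_e^2}\Big\rangle+\frac{a(\kappa_1+\kappa_2)+2\kappa_2+\kappa_3}{5}
+a\kappa_1N_1N_3+\kappa_2N_3+\kappa_3N_1^2 .
\end{aligned}\tag{23}
$$

For 5CB we use the data of Ref. [3]: $K_0=K_3$, $\kappa_1=0.79$, $\kappa_2=0.43$, and $a=1.228$. For the green light considered there, $h\approx(H/420\,\mathrm{kG})^2$. We find
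$$
R_e=1.6939-0.2264u^2-0.2681u^4,\qquad (N_1,N_2,N_3)=(0.1437,\,0.2525,\,0.4974).
$$
The first terms in Eq. (23) are $0.8291$ and $0.5009$. In the parallel and perpendicular directions, respectively, this gives $\mathcal D_\infty=0.9866,\ 0.8206$ and $\mathcal D_1=2.1410,\ 1.4765$.

The normalized constants of Ref. [3] are $\widetilde D=4\mathcal D/[3(1+a)]$. At every field, Eq. (11) becomes
$$
\begin{aligned}
0.95+0.590\,h&\le\widetilde D_\parallel\le1.282+0.591\,h,\\
0.65+0.491\,h&\le\widetilde D_\perp\le0.884+0.492\,h .
\end{aligned}\tag{24}
$$
The intercepts on the left are the zero-field values of Ref. [3], which are lower bounds to the precision quoted there. Those on the right have the ratio $1.45$, the same as the anisotropy found in Ref. [3]. The upper bounds are asymptotically exact at strong fields, where $D_\parallel/D_\perp\to1.20$ independently of the Frank constants.

At zero field, this lowest upper bound lies about 35% above the lower one. Equation (15) guarantees that the higher approximants close the gap. We have not evaluated them, or the coefficient $\mathcal A$, numerically.

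Finally, these results can be tested by diffusing wave spectroscopy. At short lag times $\mu(t)\approx\mu_0t$, and $\mu_0$ depends on neither $H$ nor the Frank constants [3]. By Eq. (7), steady-state correlations decay along a principal axis over a length whose square is proportional to $D/(\mu_0t)$. To leading order in $t$, this squared length must be a strictly increasing, concave function of $H^2$, with infinite slope at $H=0$.

---

[1] C. Gomez, O. Pinaud, and L. Ryzhik, "Radiative transfer with long-range interactions: regularity and asymptotics," arXiv:1511.01943.

[2] E. Pini, M. Giusfredi, and L. Pattelli, "Generalized diffusion theory for radiative transfer in fully anisotropic scattering media," arXiv:2602.18963.

[3] H. Stark and T. C. Lubensky, Phys. Rev. Lett. **77**, 2229 (1996).

[4] H. Stark and T. C. Lubensky, Phys. Rev. E **55**, 514 (1997).

[5] B. A. van Tiggelen, R. Maynard, and A. Heiderich, Phys. Rev. Lett. **77**, 639 (1996); A. Heiderich, R. Maynard, and B. A. van Tiggelen, J. Phys. II France **7**, 765 (1997).

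[6] M. H. Kao, K. A. Jester, A. G. Yodh, and P. J. Collings, Phys. Rev. Lett. **77**, 2233 (1996).

[7] B. A. van Tiggelen and H. Stark, Rev. Mod. Phys. **72**, 1017 (2000).

[8] E. V. Aksenova, D. I. Kokorin, and V. P. Romanov, "Simulation of radiation transfer and coherent backscattering in nematic liquid crystals," arXiv:1312.2708.

[9] M. Kohler, Z. Phys. **124**, 772 (1948); J. M. Ziman, *Electrons and Phonons* (Clarendon, Oxford, 1960).

[10] P. G. Doyle and J. L. Snell, *Random Walks and Electric Networks* (MAA, Washington, 1984).

[11] D. J. Bergman, Phys. Rep. **43**, 377 (1978); K. Golden and G. Papanicolaou, Commun. Math. Phys. **90**, 473 (1983); G. W. Milton, *The Theory of Composites* (Cambridge University Press, 2002).

[12] H. Stark, "Radiative transfer theory and diffusion of light in nematic liquid crystals," arXiv:cond-mat/9709177.

[13] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed. (Springer, Berlin, 1976).
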